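\documentclass[nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Zb}{\boldsymbol{Z}}
\begin{document}

\title{Removing the domain walls of the flavored NMSSM by a non-Abelian flavor anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that gauge anomalies alone can lift the whole vacuum degeneracy of a spontaneously broken non-Abelian finite flavor group, while the classical action stays exactly invariant. This is known to be impossible when the flavor group commutes with the gauge group, because the commutator subgroup then has no anomaly. We let the flavor group permute several hidden gauge factors instead. The instanton phases then form a monomial representation, and the anomaly-free subgroup is their stabilizer. Every finite group, including perfect groups such as $\A_5$, can be broken completely in this way for all values of the $\theta$ angles, and we determine the least number of gauge factors for several common flavor groups. A weakly coupled supersymmetric hidden sector with a unique vacuum generates the bias as an exact linear superpotential for the flavons. In the next-to-minimal supersymmetric Standard Model (NMSSM) with $\A_4\times\Zb_3$ flavor symmetry, three hidden factors are necessary and sufficient to split all the vacua for generic $\theta$ angles. For a renormalizable version with six factors we give the energy gaps in closed form. Standard estimates indicate that the walls annihilate in time for flavon expectation values up to about $10^{12}$ GeV. We also show that the Planck-suppressed operator proposed earlier for this model leaves a sixfold degeneracy.
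\newline
\emph{Keywords}: Discrete flavor symmetry, Anomalies, Domain walls, NMSSM
\end{abstract}

\maketitle

\section{Introduction}

The NMSSM explains the size of the $\mu$ term by the vacuum expectation value (VEV) of a singlet $S$ \cite{EHT}. The price is a spontaneously broken discrete symmetry, whose domain walls (DWs) would dominate the Universe \cite{ZKO,ASW}. Models that explain lepton mixing by a finite group such as $\A_4$ \cite{MR,AF} have the same difficulty, with many more vacua. Ouahid, Loualidi, Ahl Laamara and Saidi \cite{OLAS} treated the two questions together in a flavored NMSSM (FNMSSM) with symmetry $G_{\rm f}=\A_4\times\Zb_3$. They inflate away the walls of the charged lepton sector, and they propose a Planck-suppressed operator to remove those of the neutrino sector.

Four ways of dealing with flavor DWs have been studied; see \cite{Fu} for a recent discussion. (\textbf{a}) The symmetry may be broken during inflation and never restored \cite{CKN1,CKN2}, which constrains the thermal history. (\textbf{b}) It may be embedded in a continuous gauge group \cite{KZ}. (\textbf{c}) It may be broken explicitly \cite{OLAS,GPVZ,AML}. The breaking operators must then be selected, and in the NMSSM care is needed to avoid large singlet tadpoles \cite{ASW,PT}. (\textbf{d}) It may be exact in the classical action but anomalous, so that instantons split the vacua \cite{PTWW}.

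The last option needs no symmetry-breaking operator in the action. It works for the Abelian symmetry of the NMSSM \cite{HNY}, and it has been applied to flavor models in which only an Abelian part is broken after inflation \cite{Riva}. For non-Abelian groups it meets a general obstruction. The fermion measure is found to transform in a one-dimensional representation, so the commutator subgroup is anomaly free and perfect groups have no anomaly at all \cite{Araki,Chen,KU,OY}. Chigusa and Nakayama \cite{CN} found accordingly that degenerate vacua remain for all the common flavor groups, and that ordinary hidden gauge factors do not cure this. For $\A_4$, the Klein group $\V_4$ always survives.

These arguments assume that the flavor group commutes with the gauge group. In this paper we drop that assumption, with two objectives. The first is to find which subgroup survives when a finite group $G$ permutes the simple gauge factors. The second is to turn the answer into a calculable solution of the DW problem. We obtain the following.

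\textbf{(i)} The anomaly defines a monomial representation of $G$. The surviving subgroup is the stabilizer of the vector of instanton phases, and it can be made trivial for every finite $G$ and all $\theta$ angles.

\textbf{(ii)} In a softly broken supersymmetric flavor model, any finite set of isolated vacua distinguished by singlet VEVs can be split completely by a hidden sector that respects $G$ classically and has no vacuum degeneracy of its own.

\textbf{(iii)} In the FNMSSM three hidden factors suffice, and fewer do not. No flavon has to be broken during inflation. The instantons generate a flavon tadpole of the kind sought in \cite{OLAS}, which the operator used there cannot produce.

Several ingredients come from earlier work. Gauge sectors exchanged by a discrete group were used by Hook \cite{Hook}, and for $\A_4$ by Das and Hook \cite{DH}, to suppress scalar potentials. Anomalies of another kind of outer automorphism, charge conjugation, were studied in \cite{HLMM}. Our argument for arbitrary $G$ is the induced-representation argument behind the Auslander--Kuranishi theorem on flat manifolds \cite{AK}. The hidden sector is a variant of that of \cite{IY,IT}. Supersymmetric gauge dynamics was used to produce flavon VEVs in \cite{CHM} and small couplings in \cite{DFS}. To our knowledge, the complete breaking of a non-Abelian flavor group by anomalies and its use against DWs are new.

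In Sec.~II we recall the FNMSSM and explain why its walls have not yet been removed. Section III contains the anomaly analysis. In Sec.~IV we build the hidden sector and compute the vacuum energies. Section V discusses wall annihilation and neutrino mixing, and Sec.~VI concludes. Two appendices contain the group theory and the perturbation of the mixing matrix.

\section{Building blocks of the flavored NMSSM}

This section fixes the notation and describes the vacua that have to be split.

\subsection{Superfields and vacua}

The charges of Ref.~\cite{OLAS} are listed in Table~\ref{fields}, where $\omega=e^{2\pi i/3}$. On triplets we use the basis of \cite{MR},
\begin{equation}
\mathcal S=\mathrm{diag}(1,-1,-1),\qquad \mathcal T(\phi_1,\phi_2,\phi_3)=(\phi_3,\phi_1,\phi_2).
\end{equation}
The diagonal matrices form $\V_4$, which is the commutator subgroup of $G_{\rm f}$. We call $\mathcal Z$ the generator of the extra $\Zb_3$.

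\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
Superfields & $L$ & $e^c,\mu^c,\tau^c$ & $N^c$ & $H_u$ & $H_d$ & $S$ & $\chi$ & $\Omega$ & $\Phi$\\ \hline
$\A_4$ & $\mathbf 3$ & $\mathbf 1'',\mathbf 1',\mathbf 1$ & $\mathbf 3$ & $\mathbf 1$ & $\mathbf 1'$ & $\mathbf 1''$ & $\mathbf 1$ & $\mathbf 3$ & $\mathbf 3$\\ \hline
$\Zb_3$ & $\omega$ & $\omega$ & $\omega^2$ & $1$ & $\omega$ & $\omega^2$ & $\omega^2$ & $\omega^2$ & $1$\\ \hline
\end{tabular}
\caption{Flavor charges of the FNMSSM.}
\label{fields}
\end{table}

The scalar superpotential is
\begin{align}
W_0={}&\mu_\Phi\sum_i\Phi_i^2+\lambda_4\Phi_1\Phi_2\Phi_3+\lambda_1SH_uH_d+\lambda_2S^3\nonumber\\
&+\lambda_3\Omega_1\Omega_2\Omega_3+\lambda_5\chi^3+\lambda_6S(\Omega^2)_{\mathbf 1'}+\lambda_7\chi\sum_i\Omega_i^2 .
\label{W0}
\end{align}
Let $V_0$ be the scalar potential including invariant soft terms. In this basis the alignment of \cite{OLAS} is $\Phi\propto(1,1,1)$ and $\Omega\propto(1,0,0)$, with nonzero $\chi$, $S$ and $H_{u,d}$. In the application to the FNMSSM we assume, as is done there, that the parameters select this alignment, and we take the minima to have no flat directions. The general results of Secs.~III, IV~A and IV~B do not use this alignment.

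The field $\Phi$ does not couple to the other scalars in (\ref{W0}), so the two sectors can be transformed separately. The vacua are
\begin{equation}
\Phi=\upsilon_\Phi(s_1,s_2,s_3),\quad s_i=\pm1,\quad s_1s_2s_3=1;\qquad
\Omega=\upsilon_\Omega\,e^{i\pi k/3}\,\mathbf e_j,
\label{vac}
\end{equation}
with $k=0,\dots,5$ and $j=1,2,3$. The stabilizer of $\upsilon_\Omega\mathbf e_1$ is $\{1,\mathcal S\}$, which also fixes $\chi$, $S$ and $H_{u,d}$. The value of $\Omega$ therefore labels the 18 vacua of the neutrino and Higgs sector, including those related by the NMSSM-type $\Zb_3$. Altogether there are $4\times18=72$ vacua.

\subsection{Why singlet perturbations are not enough}

A perturbation in a one-dimensional representation preserves the kernel of that representation, and this kernel contains $\V_4$. The operator proposed in \cite{OLAS},
\begin{equation}
\mathcal W_{NR}=\frac{\lambda_3'}{M_{Pl}^2}\,(\Omega^5)_{\mathbf 1'},
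\label{NR}
\end{equation}
is of this kind. Its $\Zb_3$ charge is $\omega^{10}=\omega$, so it preserves exactly a subgroup of order 12, generated by $\V_4$ and by $\mathcal T\mathcal Z^l$ for a suitable $l$.

This has three consequences. First, $\V_4$ fixes no nonzero vector of the triplet, so no loop diagram can turn (\ref{NR}) into a term linear in $\Omega$ with a field-independent coefficient. Second, the 18 vacua fall into three sets of $12/2=6$ exactly degenerate ones. Third, fixing $\Phi$ by inflation does not help, even if invariant couplings between $\Phi$ and $\Omega$ are added, because $\mathcal T\mathcal Z^l$ fixes $(1,1,1)$ and moves $\Omega$.

The anomalies considered in \cite{CN} fail for the same reason as (\ref{NR}). What is needed is an anomaly that transforms as a triplet.

\section{Anomalies of a flavor group that permutes gauge factors}

In this section $G$ is any finite group of internal symmetries of a four-dimensional gauge theory. Supersymmetry is not needed.

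\subsection{Action on the $\theta$ angles}

Label the simple non-Abelian gauge factors by $x\in X$ and call them nodes. Let $\nu_x$ be their instanton numbers. The path integral contains the weight $\prod_xt_x^{\nu_x}$ with $t_x=e^{i\theta_x}$. The vector $t=(t_x)$ lies on a torus of dimension $n=|X|$.

We suppose that $G$ leaves the action invariant, apart from the $\theta$ terms. An element $g$ may carry the gauge field $A_x$ to an isomorphic factor $gx$, so that $\nu_{gx}(gA)=\nu_x(A)$. The transformed fermion measure is again a gauge-invariant measure for the same theory. In flat space its phase can differ from the original one only by $\theta$ terms,
\begin{equation}
\mathcal D\psi\;\longrightarrow\;\exp\Big(-i\sum_x\alpha_x(g)\,\nu_x\Big)\,\mathcal D\psi .
\label{jac}
\end{equation}
When $g$ commutes with the gauge group, this is Fujikawa's formula \cite{Fuj,Araki}. In the models of Sec.~IV, $g$ is a relabelling of identical sectors followed by a chiral phase rotation, so the phases $\alpha_x(g)$ can be read off directly.

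The Jacobian of $hg$ is the product of the Jacobians of $g$ and $h$, the second being evaluated on the transformed gauge field. Since the $\nu_x$ are independent integers,
\begin{equation}
\alpha_x(hg)=\alpha_{gx}(h)+\alpha_x(g)\pmod{2\pi}.
\label{coc}
\end{equation}
Changing variables in the path integral shows that $g$ maps the theory with phases $t$ to the theory with phases $\rho(g)t$, where
\begin{equation}
\big(\rho(g)t\big)_{gx}=e^{i\alpha_x(g)}\,t_x .
\label{rho}
\end{equation}
By (\ref{coc}), $\rho$ is a representation of $G$. It is monomial, meaning that its matrices are permutation matrices times phases. The anomaly-free subgroup is
\begin{equation}
G_t=\{g\in G:\ \rho(g)t=t\}.
\end{equation}
If every node is fixed, $\rho$ is diagonal and $G_t$ contains the commutator subgroup. This is the case treated in \cite{Chen,CN,KU}. When the nodes are permuted, $\rho$ can be faithful even though $G$ is non-Abelian.

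An axion or a massless quark could undo the shift (\ref{rho}) by a continuous transformation. The models of Sec.~IV have neither, and we shall check the breaking there by computing the vacuum energies.

\subsection{The surviving subgroup}

We call $G$ \emph{completely anomalous} if $G_t$ is trivial for every $t$.

\medskip
$\bullet$ \emph{Result 1.} (\textbf{a}) For every $t$, $G_t$ contains $\ker\rho$. The two are equal outside a closed set of $t$ of measure zero. (\textbf{b}) $G$ is completely anomalous if and only if every element $g$ of prime order fixes some node $x$ with $e^{i\alpha_x(g)}\neq1$.
\medskip

To prove (a), take $g\notin\ker\rho$. If $g$ fixes all nodes, one of the phases $e^{i\alpha_x(g)}$ differs from 1, and $\rho(g)t=t$ has no solution. If $g$ moves a node $x$, the equation $t_{gx}=e^{i\alpha_x(g)}t_x$ confines $t$ to a set of codimension one. There are only finitely many $g$.

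For (b), note that a nontrivial $G_t$ contains an element $g$ of some prime order $\ell$. The cycles of $g$ on $X$ have length 1 or $\ell$. On a cycle of length $\ell$ we choose one $t_x$ freely and obtain the others from $t_{gx}=e^{i\alpha_x(g)}t_x$. This is consistent, because (\ref{coc}) gives
\begin{equation}
\sum_{m=0}^{\ell-1}\alpha_{g^mx}(g)=\alpha_x(g^\ell)=0\pmod{2\pi}.
\end{equation}
On a fixed node the equation reads $e^{i\alpha_x(g)}=1$ and does not involve $t$. Hence $g$ belongs to some $G_t$ exactly when its phase is trivial on all its fixed nodes. This proves (b).

The criterion can be put in purely group-theoretic form. Let $K$ be the stabilizer of a node $x$. By (\ref{coc}), $\varrho(k)=e^{i\alpha_x(k)}$ is a one-dimensional character of $K$. On the orbit of $x$, $\rho$ is the representation induced from $\varrho$, of dimension $[G:K]$. Conversely, every pair $(K,\varrho)$ gives a monomial representation by induction. If $g$ fixes the node $hx$, Eq.~(\ref{coc}) gives $e^{i\alpha_{hx}(g)}=\varrho(h^{-1}gh)$. We say that $(K,\varrho)$ \emph{detects} $g$ if some conjugate of $g$ lies in $K$ and has $\varrho\neq1$. Result 1(b) says that every element of prime order must be detected by one of the orbits.

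\subsection{Least number of gauge factors}

Let $n_1(G)$ be the least number of nodes for which $G_t$ is trivial at generic $t$. Let $n_2(G)$ be the least number for which $G$ is completely anomalous. Fixed nodes with trivial phases are not counted.

\medskip
$\bullet$ \emph{Result 2.} Every finite group can be made completely anomalous. The numbers $n_1$ and $n_2$ for common flavor groups are those of Table~\ref{nodes}.
\medskip

For the first statement, choose one subgroup $K\cong\Z_\ell$ from each conjugacy class of subgroups of prime order, together with a faithful character of $K$. These pairs detect all elements of prime order. In Sec.~IV~A we construct a gauge theory for any monomial $\rho$. The table is derived in Appendix A.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$G$ & $\mathbb S_3$ & $\mathbb D_4$ & $\A_4$ & $\A_4\times\Zb_3$ & $\Delta(3m^2)$, $m\geq2$ & $\mathbb T'$ & $\mathbb S_4$ & $\A_5$\\ \hline
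$n_1$ (generic $\theta$) & 2 & 2 & 3 & 3 & 3 & 4 & 3 & 5\\ \hline
$n_2$ (all $\theta$) & 3 & 3 & 4 & 4 & 4 & 4 & 5 & 23\\ \hline
\end{tabular}
\caption{Least numbers of simple gauge factors needed to break $G$ to the identity. The dihedral group $\mathbb D_4$ has order 8.}
\label{nodes}
\end{table}

Geometrically, $G$ is completely anomalous when it acts freely on the torus of $\theta$ angles. The quotient is then a compact flat manifold, which explains the link with \cite{AK}.

\section{Bypassing domain walls}

We now realize these anomalies in a theory where their effect can be computed. We first solve the hidden sector, then treat a general flavor model, and finally return to the FNMSSM.

\subsection{A hidden sector with a unique vacuum}

Let $\phi$ denote the visible chiral superfields. Given a monomial representation $\rho$, choose gauge-invariant polynomials $\mathcal O_x(\phi)$ with
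\begin{equation}
\mathcal O_{gx}(g\phi)=e^{-i\alpha_x(g)}\,\mathcal O_x(\phi).
\label{cov}
\end{equation}
Nonzero solutions exist for every $\rho$ if $G$ acts faithfully on the singlets. Indeed, take a point $\phi_0$ with trivial stabilizer and a polynomial $f$ that equals 1 at $\phi_0$ and vanishes on the rest of its orbit. For a node with data $(K,\varrho)$, set $\mathcal O_x(\phi)=\sum_{k\in K}\varrho(k)f(k\phi)$, and define the other $\mathcal O$'s of the orbit by (\ref{cov}). In applications the $\mathcal O_x$ are usually just the flavon components.

To each node we attach a gauge group $SU(2)_x$, four doublets $Q^1_x,\dots,Q^4_x$, and five singlets $Y_x$ and $Z_x^{rr'}$, with $r=1,2$ and $r'=3,4$. The number of doublets is even, so there is no global $SU(2)$ anomaly. In terms of the mesons $M_x^{ij}=\epsilon^{AB}Q^i_{xA}Q^j_{xB}$, the superpotential is
\begin{equation}
W_h=\sum_x\Big[hY_x\big(M_x^{12}-\upsilon_h^2\big)+h'\sum_{r,r'}Z_x^{rr'}M_x^{rr'}+y\,\mathcal O_x(\phi)\,M_x^{34}\Big].
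\label{Wh}
\end{equation}
All couplings are nonzero and, like the gauge coupling $g_h$, are constant on each orbit of nodes. Terms nonlinear in $Y$ and $Z$ are omitted, which is consistent by the nonrenormalization theorem.

An element $g$ moves the fields of node $x$ to node $gx$. It also multiplies $Q_x^3$ by $e^{i\alpha_x(g)}$ and $Z_x^{r3}$ by $e^{-i\alpha_x(g)}$. This is a group action by (\ref{coc}), and it preserves (\ref{Wh}) by (\ref{cov}). Exactly one doublet is rotated at each node, so the anomaly is (\ref{rho}).

Arbitrary values of the $\theta_x$ are compatible with exact classical invariance. Rephasing $Q^4_x$, with $Z_x^{r4}$ rotated oppositely, removes all the $\theta$ terms and replaces $y$ by $yt_x$. The new action is invariant under the correspondingly conjugated action of $G$. Thus no choice of $t$ introduces a symmetry-breaking operator at any order of perturbation theory. In particular, invariant Planck-suppressed operators cannot generate perturbative tadpoles for $S$, $\chi$, $\Omega$ or $\Phi$.

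We use one known exact result \cite{Seiberg}. Supersymmetric $SU(2)$ with four doublets is described at low energy by the six mesons, subject to
\begin{equation}
M^{12}M^{34}-M^{13}M^{24}+M^{14}M^{23}=\Lambda_h^4\,t,\qquad \Lambda_h^4=\upsilon_h^4\,e^{-8\pi^2/g_h^2(\upsilon_h)} .
\label{Pf}
\end{equation}
Impose (\ref{Pf}) with a multiplier $\xi$. The equations of $Y$, $Z$ and $\xi$ give
\begin{equation}
M^{12}=\upsilon_h^2,\qquad M^{rr'}=0,\qquad M^{34}=\Lambda_h^4t/\upsilon_h^2 .
\end{equation}
Those of $M^{34}$, $M^{12}$ and $M^{rr'}$ then give
\begin{equation}
\xi=-y\mathcal O/\upsilon_h^2,\qquad Y=y\mathcal O\Lambda_h^4t/(h\upsilon_h^4),\qquad Z^{rr'}=0 .
\end{equation}
There is exactly one solution for every value of $\mathcal O$, including $\mathcal O=0$. It also has no massless fields. To see this, eliminate $M^{34}$ by (\ref{Pf}). The Hessian of the superpotential in the variables $(Y,Z;M^{12},M^{rr'})$ has the block form $\left(\begin{smallmatrix}0&B\\B&*\end{smallmatrix}\right)$ with $B=\mathrm{diag}(h,h',h',h',h')$, and is invertible. The hidden sector therefore brings no degenerate vacua and no axion. Substituting the solution in (\ref{Wh}) gives the exact result
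\begin{equation}
W_{\rm eff}=W_0+\sum_x\kappa_x\,t_x\,\mathcal O_x(\phi),\qquad \kappa_x=y\,\upsilon_h^2\,e^{-8\pi^2/g_h^2(\upsilon_h)} .
\label{Weff}
\end{equation}
For $\upsilon_h\gg\Lambda_h$ each $SU(2)_x$ is fully Higgsed at weak coupling. As a check, the new term is the one-instanton superpotential $\Lambda^5/M^{12}$ of \cite{ADS} with the matched scale $\Lambda^5=y\mathcal O\Lambda_h^4t$.

\subsection{Splitting of the vacua in a general model}

Supersymmetry breaking adds to the potential a term $\sum_xC_x\kappa_xt_x\mathcal O_x+\mathrm{H.c.}$ The coefficient $C_x$ is constant on each orbit and is of the order of the soft masses $m_s$. It depends linearly on the $A$ term of the coupling $y$, so it can be varied at fixed $V_0$. Expanding the $F$ terms of (\ref{Weff}), we obtain
\begin{equation}
V=V_0+2\,\mathrm{Re}\sum_x\kappa_xt_x\,c_x(\phi)+O(\kappa^2),\qquad
c_x=\sum_I\frac{\partial\mathcal O_x}{\partial\phi_I}\Big(\frac{\partial W_0}{\partial\phi_I}\Big)^{*}+C_x\mathcal O_x .
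\label{dV}
\end{equation}
The $c_x$ transform like the $\mathcal O_x$. A noncanonical invariant K\"ahler metric changes only the first term of $c_x$ and does not affect what follows.

\medskip
$\bullet$ \emph{Result 3.} Let $P$ be a finite set of minima of $V_0$ with positive definite Hessian, modulo gauge transformations. Suppose that the vectors $(\mathcal O_x(p))_{x\in X}$ are different for different $p\in P$. Exclude finitely many values of each $C_x$ and a closed set of $t$ of measure zero. Then, when the $\kappa_x$ are scaled by a sufficiently small nonzero common factor, these minima persist and all have different energies.
\medskip

By the implicit function theorem each minimum persists and moves by $O(\kappa)$. Since $V_0$ is stationary at $p$, its energy becomes
\begin{equation}
E_p(t)=V_0(p)+2\,\mathrm{Re}\sum_x\kappa_xt_xc_x(p)+O(\kappa^2).
\label{Ep}
\end{equation}
Two minima with different $V_0$ remain separated. Suppose that $V_0(p)=V_0(p')$, and pick $x$ with $\mathcal O_x(p)\neq\mathcal O_x(p')$. By (\ref{dV}), $c_x(p)=c_x(p')$ holds for at most one value of $C_x$. For any other value, the first-order part of $E_p-E_{p'}$ is a nonzero trigonometric polynomial in the $\theta$ angles. Its zeros form a closed set of measure zero, and away from them it dominates the $O(\kappa^2)$ remainder. There are finitely many pairs, which proves the result.

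We add three comments.

\textbf{(i)} The hypothesis can be met with renormalizable couplings whenever the vacua differ in their singlet VEVs. If the singlets are in monomial representations, as is always possible for $\A_4$ and $\mathbb S_4$, take one node per component. In general, take nodes $x=(g,I)$ with $\mathcal O_x=(g^{-1}\phi)_I$. The set $P$ may contain several $G$ orbits, so accidental degeneracies are lifted too.

\textbf{(ii)} No static planar wall connects two of the split vacua. The static equations conserve $\sum_I|d\phi_I/dz|^2-V$, which would force the two energies to be equal.

\textbf{(iii)} Some values of $t$ must be excluded, even when $G$ is completely anomalous. Let $P$ be stable under $G$ and contain no invariant point. Equation (\ref{rho}) gives $E_{gp}(\rho(g)t)=E_p(t)$. If the lowest state were unique for all $t$, its label would be locally constant, hence equal to a single $p_*$ on the connected torus. Then $gp_*=p_*$ for every $g$, a contradiction.

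\subsection{Solving the DW problem in the FNMSSM}

Take three nodes on which $G_{\rm f}$ acts as follows. The generator $\mathcal T$ permutes them cyclically with trivial phases, while $\mathcal S$ and $\mathcal Z$ fix them, with
\begin{equation}
e^{i\alpha_x(\mathcal S)}=(1,-1,-1),\qquad e^{i\alpha_x(\mathcal Z)}=(\omega,\omega,\omega).
\label{three}
\end{equation}
This $\rho$ is faithful, and $\mathcal O_x=\Omega_x$ satisfies (\ref{cov}). The determinant of $\mathcal S$ on a triplet is 1, which is why $\mathcal S$ has no anomaly when the three components share one gauge group. Here each component has its own gauge group, and the two minus signs cannot cancel.

\medskip
$\bullet$ \emph{Result 4.} For generic $t$ and $C_x$ and small $\kappa$, three hidden gauge factors can split all 72 vacua (\ref{vac}). With fewer than three, an exact degeneracy remains for any hidden matter content and any $t$.
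\medskip

With at most two hidden factors, every orbit of nodes has size at most two, since the Standard Model factors are fixed. All representations of $G_{\rm f}$ of dimension at most two are trivial on $\V_4$. By Result 1(a) $\V_4$ is then exact, and it acts nontrivially on (\ref{vac}).

For sufficiency we use the nodes (\ref{three}) with
\begin{equation}
\mathcal O_x=\Omega_x+\chi\Phi_x/\Lambda ,
\end{equation}
where $\Lambda$ is a mass scale such as the flavor cutoff. The two terms have the same charges. Put $\delta=\upsilon_\chi\upsilon_\Phi/\Lambda$ and take $0<|\delta|<|\upsilon_\Omega|/2$. In the vacuum (\ref{vac}) the entry of largest modulus is $\mathcal O_j$, which identifies $j$. The other two entries are $s_i\omega^l\delta$, where $\chi=\omega^l\upsilon_\chi$. They determine $l$ and two of the signs $s_i$, hence $\Phi$ and $\chi$, and finally $\Omega$. Thus the $\mathcal O_x$ separate the 72 vacua and Result 3 applies.

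A fourth node fixed by $G_{\rm f}$, with $\mathcal O=\chi^2S/\Lambda^2$, has a character with kernel $\V_4\times\Zb_3$. It makes $G_{\rm f}$ completely anomalous (see Appendix A).

When $\upsilon_\Phi\gg\upsilon_\Omega$, the walls of the two sectors have very different tensions, and it is better to give each sector its own bias. We keep the nodes (\ref{three}) with $\mathcal O_x=\Omega_x$ and add three more with $\mathcal O'_x=\Phi_x$, on which $\mathcal Z$ acts trivially. The hidden sector is then renormalizable, and
\begin{equation}
W_{\rm eff}=W_0+\kappa\sum_{j=1}^3e^{i\theta_j}\Omega_j+\kappa'\sum_{i=1}^3e^{i\theta_i'}\Phi_i .
\label{six}
\end{equation}

The residual symmetries fix the form of the energies. At $\Omega=\upsilon_\Omega\mathbf e_1$ the vector $c$ is invariant under $\mathcal S$, so it is proportional to $\mathbf e_1$. At $\Phi=\upsilon_\Phi(1,1,1)$ the vector $c'$ is invariant under $\mathcal T$, so it is proportional to $(1,1,1)$. By covariance, in every vacuum
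\begin{equation}
c=\tilde m\,\Omega,\qquad c'=\tilde m'\,\Phi .
\end{equation}
The constants $\tilde m$ and $\tilde m'$ are of order $m_s$, and each vanishes for only one value of the corresponding $C$. Define
\begin{align}
\mathcal E_\Omega&=2|\kappa\tilde m\upsilon_\Omega|, & \vartheta_j&=\theta_j+\arg(-\kappa\tilde m\upsilon_\Omega),\nonumber\\
\mathcal E_\Phi&=2|\kappa'\tilde m'\upsilon_\Phi|, & q_i&=\cos\big[\theta_i'+\arg(-\kappa'\tilde m'\upsilon_\Phi)\big].
\end{align}
To first order, (\ref{Ep}) becomes
\begin{equation}
E_{j,k,s}=E_0-\mathcal E_\Omega\cos\Big(\vartheta_j+\frac{\pi k}{3}\Big)-\mathcal E_\Phi\sum_is_iq_i .
\label{spec}
\end{equation}

The two sectors can be minimized separately. Let $d_j\in[0,\pi/6]$ be the distance from $\vartheta_j$ to the nearest multiple of $\pi/3$, and order these distances as $d_{(1)}\le d_{(2)}\le d_{(3)}$. For fixed $j$, the two largest values of the cosine in (\ref{spec}) are $\cos d_j$ and $\cos(\pi/3-d_j)$. Since $\pi/3-d_{(1)}\ge\pi/6\ge d_{(2)}$, the gap above the ground state is
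\begin{equation}
\Delta V_\Omega=\mathcal E_\Omega\big(\cos d_{(1)}-\cos d_{(2)}\big).
\label{gapO}
\end{equation}
Next order the $q_i$ so that $|q_{(1)}|\ge|q_{(2)}|\ge|q_{(3)}|$. If $q_1q_2q_3\geq0$, the lowest state has all $s_iq_i\geq0$, and the next one flips the signs belonging to $q_{(2)}$ and $q_{(3)}$. If $q_1q_2q_3<0$, the constraint $s_1s_2s_3=1$ forces an odd number of negative terms. The lowest state then has only the term $q_{(3)}$ negative, and the next has only the term $q_{(2)}$ negative. In both cases
\begin{equation}
\Delta V_\Phi=2\mathcal E_\Phi\big(|q_{(2)}|+\mathrm{sgn}(q_1q_2q_3)\,|q_{(3)}|\big).
\label{gapP}
\end{equation}
For small $\kappa$ and $\kappa'$, the ground state is unique whenever (\ref{gapO}) and (\ref{gapP}) are nonzero. For example, $\vartheta=(0,\pi/6,\pi/6)$ and $q=(1,1,1)$ give $\Delta V_\Omega=(1-\sqrt3/2)\mathcal E_\Omega$ and $\Delta V_\Phi=4\mathcal E_\Phi$, with ground state $\Omega=\upsilon_\Omega(1,0,0)$ and $\Phi=\upsilon_\Phi(1,1,1)$.

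\section{Phenomenological implications}

In this section we estimate the size of the bias that cosmology requires and examine its effect on neutrino mixing. Unlike Results 1--4, the numbers given here are order-of-magnitude estimates.

\subsection{Annihilation of the walls}

Consider one sector of (\ref{six}), with VEV $\upsilon$, flavon mass $m\gtrsim m_s$ and wall tension $\sigma\sim m\upsilon^2$. The tadpole shifts the VEV by a fraction
\begin{equation}
\eta=|\kappa|/(m\upsilon).
\end{equation}
This is also the expansion parameter in (\ref{spec}). For $m\gg m_s$ the terms of order $|\kappa|^2$ without a factor of $m_s$ cancel, because a nondegenerate supersymmetric vacuum stays at zero energy when $W$ is perturbed. As for other supersymmetric walls \cite{DTY}, the bias is proportional to the supersymmetry-breaking scale:
\begin{equation}
\Delta V\sim\gamma\,m_s|\kappa|\upsilon\sim\gamma\,\eta\,m_s\,\sigma .
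\end{equation}
Here $\gamma$ is the angular factor in (\ref{gapO}) or (\ref{gapP}).

A biased network collapses at a time $t_{\rm ann}\sim\sigma/\Delta V\sim(\gamma\eta m_s)^{-1}$ \cite{Vil,Saikawa}. This must precede both wall domination, at a time of order $M_{Pl}^2/\sigma$, and nucleosynthesis, for which we require $t_{\rm ann}\lesssim10^{-2}$~s. With $M_{Pl}=2.4\times10^{18}$~GeV and $\sigma\lesssim\upsilon^3$, it is enough that
\begin{equation}
\gamma\eta\;\gtrsim\;\frac{1\ \mathrm{TeV}}{m_s}\,\max\Big[\,2\times10^{-10}\Big(\frac{\upsilon}{10^{10}\ \mathrm{GeV}}\Big)^3,\ 10^{-25}\Big].
\label{window}
\end{equation}
For the range $\upsilon_\Omega=10^7$--$10^{10}$~GeV considered in \cite{OLAS}, the lower limit lies between $2\times10^{-19}$ and $2\times10^{-10}$. For $\upsilon=10^{12}$~GeV it is $2\times10^{-4}$. The walls of $\Phi$ therefore need not be inflated away up to that scale, and the alignment is barely disturbed.

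The required $\kappa$ comes from moderate couplings. For $m\sim\upsilon=10^{10}$~GeV, $\eta=10^{-6}$ corresponds to $\kappa=10^{14}$~GeV$^2$. With $y=1$ and $\upsilon_h=10^{16}$~GeV, Eq.~(\ref{Weff}) gives $g_h^2/4\pi\simeq0.15$. We take the hidden masses, of order $\upsilon_h$, to exceed the highest temperature of the Universe. The hidden particles are then not thermally produced, and (\ref{six}) holds throughout the flavor phase transitions.

\subsection{Neutrino mixing}

The vacua (\ref{vac}) give the trimaximal pattern TM$_2$, with $|U_{e2}|^2=1/3$. For $\eta\ll1$ the mass and mixing relations of \cite{OLAS} change only at order $\eta$. They include $\sin^2\theta_{12}\simeq0.341$, which is now far from the JUNO value $0.3036\pm0.0064$; see \cite{KK} for the data and the comparison. This difficulty is independent of the DW problem, and our mechanism is compatible with two remedies.

\textbf{(i)} Result 3 does not depend on the alignment. It applies equally to models with the pattern TM$_1$, such as the $\mathbb S_4$ model of \cite{CKN2}. These predict $\sin^2\theta_{12}\simeq0.318$, about $2.3\sigma$ above the JUNO value \cite{KK}.

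\textbf{(ii)} The tadpole (\ref{six}) breaks the residual $\mathcal S$ that enforces TM$_2$. Appendix B shows that it shifts $|U_{e2}|^2$ at first order in $\eta$, and that the sign of the shift can be reversed without changing the gap (\ref{gapO}). The required shift from $1/3$ to about $0.297$ corresponds to a rotation of the second neutrino eigenvector by about $0.04$. Values of $\eta$ of a few percent, far above the limit (\ref{window}), are thus of the right size. We have not fitted the oscillation data, and the solar angle is no longer predicted in this regime.

\section{Summary and conclusion}

The statement that anomalies cannot break the commutator subgroup of a flavor group depends on that group commuting with the gauge group. When it permutes gauge factors, the instanton phases form a monomial representation, and any finite group can be broken completely. We gave the exact criterion, the least number of factors for common groups, and a hidden sector in which the bias is calculable and no new degeneracy appears. The table below compares the possibilities for the FNMSSM.
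\begin{center}
\begin{tabular}{|l|c|l|}
\hline
Source of the bias & Classical action invariant & Surviving subgroup of $G_{\rm f}$\\ \hline
Operator $(\Omega^5)_{\mathbf 1'}$ \cite{OLAS} & no & order 12\\
Anomalies of commuting gauge factors \cite{CN} & yes & contains $\V_4$\\
Three permuted factors & yes & trivial for generic $\theta$\\
Three permuted factors and one fixed factor & yes & trivial for all $\theta$\\ \hline
\end{tabular}
\end{center}

The construction has limitations. It splits the vacua of a given flavor potential and does not explain their alignment. As in every anomaly-based solution, the flavor group is a global symmetry of the action, and we have not addressed its origin or its possible violation by quantum gravity. The annihilation times rest on the usual scaling estimates. A study of the wall network with the spectrum (\ref{spec}), and of its gravitational wave signal, is left for future work.

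\section{Appendices}

\subsection{LEAST NUMBERS OF NODES}

By Result 1(a), $n_1$ is the least dimension of a faithful monomial representation. By Result 1(b), $n_2$ is the least value of $\sum[G:K]$ over collections of pairs $(K,\varrho)$ that detect all elements of prime order. A pair can detect $g$ only if a conjugate of $g$ lies in $K$ but outside the commutator subgroup of $K$. Clearly $n_1\le n_2$.

\medskip
$\bullet$ \emph{$\A_4$, $\A_4\times\Zb_3$ and $\Delta(3m^2)$.} These non-Abelian groups have irreducible representations of dimensions 1 and 3 only. Each has a faithful monomial triplet, so $n_1=3$. The diagonal matrices of this triplet form a normal subgroup $N$ of index 3, and the triplet detects every nontrivial element of $N$. A character of $G$ with kernel $N$ detects all other elements, so $n_2\le4$. With only three nodes, faithfulness requires a single orbit. These groups are generated by elements of order 3, so one such element moves a node. It then acts as a 3-cycle, fixes no node, and is not detected. Hence $n_2=4$.

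\medskip
$\bullet$ \emph{$\mathbb S_3$ and $\mathbb D_4$.} Both are non-Abelian and have a faithful monomial doublet, so $n_1=2$. Its diagonal matrices form a subgroup $N$ of index 2. Adding the character with kernel $N$ gives $n_2\le3$ as before. With two nodes, which must be exchanged, every involution would have to lie in their common stabilizer. This is impossible because the involutions generate the group. Hence $n_2=3$.

\medskip
$\bullet$ \emph{$\mathbb T'$.} The proper nontrivial subgroups are $\Z_2$, $\Z_3$, $\Z_4$, $\Z_6$ and the quaternion group $Q_8$. The central involution lies in the commutator subgroups of both $Q_8$ and $\mathbb T'$. It therefore acts trivially on any orbit with one of these two stabilizers, and all other subgroups have index at least 4. Thus $n_1\ge4$. The subgroup $\Z_6$ with a faithful character detects the involution and all elements of order 3. Hence $n_1=n_2=4$.

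\medskip
$\bullet$ \emph{$\mathbb S_4$.} No representation of dimension at most 2 is faithful, and the rotations of the cube form a faithful monomial triplet. Thus $n_1=3$. In this triplet every involution has a diagonal entry $-1$ and is detected. The pair $(\A_4,\mathbf 1')$ detects the 3-cycles, so $n_2\le5$. Conversely, a 3-cycle can be detected only by $K=\A_4$ or $\Z_3$, which costs at least two nodes. Neither subgroup detects a double transposition, and nor does $\mathbb S_4$ itself. A further orbit of size at least 3 is needed, so $n_2=5$.

\medskip
$\bullet$ \emph{$\A_5$.} This simple group has no nontrivial character and no proper subgroup of index below 5. Its action on five points is faithful, so $n_1=5$. The subgroups with nontrivial characters, and their indices, are:
\begin{center}
\begin{tabular}{|c|c|}
\hline
Order detected & Subgroups (index)\\ \hline
2 & $\mathbb D_5$ (6), $\mathbb S_3$ (10), $\V_4$ (15), $\Z_2$ (30)\\
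3 & $\A_4$ (5), $\Z_3$ (20)\\
5 & $\Z_5$ (12)\\ \hline
\end{tabular}
\end{center}
Each subgroup detects elements of one prime order only. All subgroups of a given prime order are conjugate, so one pair from each row is necessary and sufficient. Hence $n_2=6+5+12=23$.

\subsection{FIRST-ORDER SHIFT OF THE TRIMAXIMAL COLUMN}

We take $\kappa'$ small enough that the shift of $\Phi$ is negligible, and use $G_{\rm f}$ to bring the vacuum to $\Phi\propto(1,1,1)$, $\Omega\propto\mathbf e_1$. In the basis of Sec.~II the Dirac mass matrix is proportional to the identity, and the electron direction is $\mathbf n=(1,1,1)/\sqrt3$. The Majorana matrix is
\begin{equation}
M_R=\begin{pmatrix}a+\epsilon&\beta\Omega_3&\beta\Omega_2\\ \beta\Omega_3&a+\omega^2\epsilon&\beta\Omega_1\\ \beta\Omega_2&\beta\Omega_1&a+\omega\epsilon\end{pmatrix},
\end{equation}
where $a\propto\upsilon_\chi$, $\epsilon\propto\upsilon_S$, and $\beta$ is a coupling. Write $M_Ru_i=M_iu_i^*$, with orthonormal $u_i$ and distinct $M_i>0$. The seesaw formula gives $|U_{ei}|=|\mathbf n\cdot u_i|$. For $\Omega_2=\Omega_3=0$ we have $u_2\propto\mathbf e_1$, which is TM$_2$. Shifts of $a$, $\epsilon$ and $\Omega_1$ preserve this property.

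Let $\delta M$ be the change due to $\Omega_2$ and $\Omega_3$, and set $w_i=u_i^T\delta M\,u_2$. The matrix element of $\delta(M_R^\dagger M_R)$ between $u_i$ and $u_2$ is $M_iw_i+M_2w_i^*$. First-order perturbation theory then gives $\delta u_2=\zeta_1u_1+\zeta_3u_3$, with
\begin{equation}
\zeta_i=\frac{M_iw_i+M_2w_i^*}{M_2^2-M_i^2},\qquad
\delta|U_{e2}|^2=2\,\mathrm{Re}\Big[(\mathbf n\cdot u_2)^*\sum_{i=1,3}\zeta_i\,(\mathbf n\cdot u_i)\Big].
\label{shift}
\end{equation}
The map from $(\Omega_2,\Omega_3)$ to $(w_1,w_3)$ is invertible. So is the real-linear map from $w_i$ to $\zeta_i$, because $M_i\neq M_2$. Hence (\ref{shift}) is a nonzero real-linear function of $(\Omega_2,\Omega_3)$.

At first order these two components are real-linear in $(\kappa t_2,\kappa t_3)$, since $t_1$ is even under $\mathcal S$ and cannot source them. Adding $\pi$ to both $\theta_2$ and $\theta_3$ therefore reverses the sign of (\ref{shift}). It leaves the distances $d_j$, and hence the gap (\ref{gapO}), unchanged. With $|U_{e1}|\simeq0.80$ and $|U_{e2}|\simeq0.58$, the term in $\zeta_1$ has modulus up to $0.93|\zeta_1|$. A shift of $-0.036$ thus corresponds to $|\zeta_1|\simeq0.04$, the value quoted in Sec.~V~B.

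\end{document}
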